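\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\bb{\mathbf{b}}
\def\ox{\otimes}
\def\eps{\varepsilon}
\def\tr{\mathop{\mathrm{tr}}\nolimits}

\title{The cost of composite statistics\\ in quantum set algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite Fermi-Dirac assembly can imitate a Bose field by pairing its quanta.
The size of the smallest such assembly is found here, up to a constant factor.
For pairs to obey the canonical relations of $m$ modes within $\eps$, in matrix
operator norm on all states of at most $2n$ fermions, order $\sqrt{n(n+m)}/\eps$
fermion modes are necessary and sufficient.
For composites of $g$ fermions, which are bosons or fermions according to the
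parity of $g$, the order is $n/\eps+(n^{g-1}m/\eps^2)^{1/g}$.
Random composites attain it.
They reproduce the canonical count of states exactly, and many-body operators
with a relative error independent of $m$.
\end{abstract}

\section{Why count modes\label{S:WHY}}

The aim of this paper is to find how large a Fermi-Dirac assembly must be to carry
a given Bose field to a given accuracy.

Finkelstein \cite{F} proposed to regularize field theory by building every quantum
from fermions, in a tower $\mathcal S$ of finite-dimensional Grassmann algebras.
He showed that fermion pairs generate a spin Lie algebra, and so obey a statistics of
the kind introduced by Palev \cite{PALEV}. Bose statistics then appears in a singular
limit, for which he gave no rate. But a finite theory never reaches that limit.
It has $d$ fermion modes, and from them it must supply $m$ Bose modes, holding $n$
quanta, with an error at most $\eps$.

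For one mode the question is well understood. Law \cite{LAW} related the error to
the entanglement of the pair. Chudzicki, Oke, and Wootters \cite{COW} bounded it in
terms of the purity of either constituent, and Tichy, Bouvrie, and M{\o}lmer
\cite{TICHY} sharpened their bounds. A maximally entangled pair has an error of
order $n/d$. The case of several orthogonal modes was raised in \cite{COW}.
Bisio, D'Ariano, and Perinotti \cite{BISIO} bounded the commutator of two modes, and
estimates of individual commutators underlie the rigorous bosonization of the Fermi
gas \cite{BNPSS}.

When $m$ is large, however, every commutator can be nearly canonical while Bose
statistics already fails for two quanta. One must control the whole $m\times m$
matrix of commutators. The most economical earlier construction that I know to do
this uses color-singlet pairs, and needs $d$ of order $n\sqrt m/\eps$.
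Section \ref{S:PALEV} explains both points.

The main result, Proposition \ref{P:COST}, is that the least $d$ for composites of
$g$ fermions is
\begin{equation}\label{E:MAIN}
d\;\asymp\;\frac n\eps+\left(\frac{n^{g-1}m}{\eps^2}\right)^{1/g},
\end{equation}
with constants that depend only on $g$. For pairs this is $\sqrt{n(n+m)}/\eps$,
which improves on color singlets by a factor of order $\sqrt{\min(m,n)}$.
For example, at fixed accuracy and a small fixed filling $n/d$, color singlets supply
a bounded number of Bose modes, while the construction given here supplies a number
proportional to $d$. Odd $g$ is included, so (\ref{E:MAIN}) also gives the cost of
making fermions out of fermions.

\section{Ports\label{S:PORTS}}

As in \cite{F}, creation and annihilation operators are called {\em imports} and
{\em exports}, or jointly {\em ports}. Each rank of $\mathcal S$ is a Grassmann
algebra on finitely many generators $e_1,\dots,e_d$. I use the positive probability
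metric, in which their ordered products are orthonormal. Coefficients are complex;
the real case follows in Section \ref{S:COST}.

\paragraph*{Notation}
$\Lambda=\bigwedge\C^d$ has vacuum $1$ and grades $\Lambda^s$. The sum of the grades
up to $s$ is $\Lambda^{\le s}$.

For $X\subset[d]=\{1,\dots,d\}$, $e_X$ is the ordered product of the $e_x$ with
$x\in X$, and $v(X)$ is the coefficient of $e_X$ in $v$.

$B^\dagger(v)$ is left multiplication by $v$, and $B(v)$ is its adjoint. Write
$c_X=B(e_X)$, $c_x=B(e_x)$, $N_x=c_x^\dagger c_x$, and $N=\sum_xN_x$.

$E_{ab}=|a\rangle\langle b|$ is a matrix unit.

The grade $g\ge2$ is fixed, and $\sigma=(-1)^g$. The letters $c$ and $C$ without
indices are positive constants that depend only on $g$ and may change from line to line.

\medskip
A {\em module} here is a vector of $\Lambda^g$. Given modules $v_1,\dots,v_m$, put
$B_a=B(v_a)$. The relations $B_a^\dagger B_b^\dagger=\sigma B_b^\dagger B_a^\dagger$
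hold exactly. The remaining canonical relations fail by
\begin{equation}
D_{ab}:=\langle v_a,v_b\rangle-\bigl(B_aB_b^\dagger-\sigma B_b^\dagger B_a\bigr),
\qquad D:=\sum_{a,b}E_{ab}\ox D_{ab}.
\end{equation}
$D$ is Hermitian and preserves grade. The {\em defect} of an orthonormal family of
modules is
\begin{equation}
\delta_n:=\bigl\|D\bigr\|_{\C^m\ox\Lambda^{\le gn}} .
\end{equation}
It depends only on the span of the family. The {\em cost} $d_g(m,n,\eps)$ is the
least $d$ for which some orthonormal family of $m$ modules has $\delta_n\le\eps$.

The following case of Wick's theorem puts $D$ in normal order.

\begin{proposition}[Normal order]
\begin{equation}\label{E:WICK}
D_{ab}=\sum_{0<|L|<g}(-1)^{g-|L|-1}B^\dagger(c_Lv_b)\,B(c_Lv_a).
\end{equation}
\end{proposition}

\begin{proof}
By sesquilinearity take $v_a=e_Z\wedge e_X$ and $v_b=e_Z\wedge e_Y$, with $X,Y,Z$
disjoint. Then
\[
B_aB_b^\dagger=(-1)^{|X|}c_Y^\dagger c_X\prod_{x\in Z}(1-N_x)
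=\sum_{L\subset Z}(-1)^{g-|L|}B^\dagger(c_Lv_b)B(c_Lv_a).
\]
Sets $L\not\subset Z$ would contribute zero. The terms with $|L|=g$ give
$\langle v_a,v_b\rangle$, and the term $L=\emptyset$ is $\sigma B_b^\dagger B_a$.
\end{proof}

\section{Palev statistics\label{S:PALEV}}

Two known families of pairs serve for comparison. Each uses two species of fermion,
with exports $c_x$ and $c'_x$.

Give the species $r_1$ and $r_2$ flavors, and $p\ge n$ colors each. The color singlets
\[
B^\dagger_{\lambda\mu}=p^{-1/2}\sum_{t=1}^p c^\dagger_{\lambda t}\,c'^\dagger_{\mu t}
\]
have $m=r_1r_2$ and $d=(r_1+r_2)p$. Such pairs are standard in the boson
realization of Lie algebras \cite{KLEIN}, and $r_1=1$ gives Palev's $A$-statistics of
order $p$ \cite{PALEV}. By (\ref{E:WICK}), $pD$ is the sum, over the fermions present,
of the operator that swaps the flavor of that fermion with the corresponding factor
of $\C^m=\C^{r_1}\ox\C^{r_2}$. All the swaps equal 1 when all flavor labels equal 1.
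Hence
\[
\delta_n=\frac{2n}p=\frac{2n(r_1+r_2)}d\ge\frac{4n\sqrt m}d ,
\]
with equality for $r_1=r_2$.

Next let $d=2q$ and take the $q^2$ orthonormal, maximally entangled pairs
\[
B^\dagger_{st}=q^{-1/2}\sum_{x\bmod q}\mathrm e^{2\pi itx/q}c_x^\dagger\,c'^\dagger_{x+s}.
\]
Their many-pair states are known not to be orthogonal \cite{LASMAR}. Each $qD_{ab}$
is a one-fermion unitary summed over the fermions present, so
$\|D_{ab}\|\le4n/d$ on $\Lambda^{\le2n}$. Yet the $q^2(q^2+1)/2$ two-pair states lie
in a space of dimension $\binom q2^2$, so they are linearly dependent.
This is why the defect is defined by the norm of the whole matrix $D$.

\section{Exclusion\label{S:LOWER}}

Exclusion forces two contributions to the defect. One is the mean of $D$, and the
other is its fluctuation.

\begin{proposition}[Necessity]\label{P:LOWER}
Let $n\ge2$. Every orthonormal family of $m$ modules with $\delta_n\le1/2$ satisfies
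\[
\delta_n\ge\frac nd,\qquad \delta_n\ge c\,\sqrt{\frac{n^{g-1}m}{d^g}} .
\]
\end{proposition}

\begin{proof}
{\em The mean.} For $Z\subset[d]$,
\[
\langle e_Z,D_{11}e_Z\rangle=\sum_X|v_1(X)|^2
\bigl(1-\mathbf 1_{X\cap Z=\emptyset}+\sigma\mathbf 1_{X\subset Z}\bigr).
\]
The bracket is nonnegative. It equals 1 if $Z$ contains exactly one of the first two
elements of $X$. Averaging over $|Z|=s\le\min(gn,d)$ gives
\[
\delta_n\ge\frac{2s(d-s)}{d(d-1)}.
\]
If $d<2n$, then $s=\lfloor d/2\rfloor$ gives $\delta_n>1/2$. So $d\ge2n$, and $s=n$
gives $\delta_n\ge n/d$.

{\em The fluctuation.} Put $r=g-1$. By (\ref{E:WICK}), the part of $D_{ab}$ of
highest degree in the fermion ports is
\[
\pm\sum_{|X|=|Y|=r}K_{ab}(X,Y)\,c_X^\dagger c_Y,\qquad
K_{ab}(X,Y)=\sum_{l=1}^d(c_lv_b)(X)\,\overline{(c_lv_a)(Y)}.
\]
The positive $d\times d$ matrix $\rho_{ll'}=\sum_a\langle c_lv_a,c_{l'}v_a\rangle$ has
trace $gm$. Therefore
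\begin{equation}\label{E:HS}
\sum_{a,b,X,Y}|K_{ab}(X,Y)|^2=\tr\rho^2\ge g^2m^2/d .
\end{equation}

Let $Z$ contain each mode independently with probability $\nu=n/d\le1/2$. Give
operators the inner product $\E\langle Ae_Z,A'e_Z\rangle$. Consider ordered products
that have, for each $x$, one factor from $1,\ c_x,\ c_x^\dagger,\ N_x-\nu$. These
products are orthogonal, and the four factors contribute
$1,\ \nu,\ 1-\nu,\ \nu(1-\nu)$ to the squared norm. Up to sign and terms of lower
degree, the operators $c_X^\dagger c_Y$ with $|X|=|Y|=r$ are distinct products of this
kind, each of squared norm $(\nu(1-\nu))^r$.

Let $f(s)$ be the mean of $\sum_{a,b}\|D_{ab}e_Z\|^2$ over $|Z|=s$. Orthogonality and
(\ref{E:HS}) give
\begin{equation}\label{E:FLOW}
\E f(|Z|)\ge(\nu/2)^r g^2m^2/d .
\end{equation}

For $s\le gn$ we have $f(s)\le m\delta_n^2$, by applying $D$ to the vectors
$|b\rangle\ox e_Z$. If $d>gn$, larger $s$ must be bounded too. The diagonal of
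$D_{ab}^\dagger D_{ab}$ is a polynomial of degree at most $2r$ in the $N_x$, so $f$
agrees with a polynomial of degree at most $2r$ in $s$. Put
$h=\lfloor n/2\rfloor\ge n/3$. Lagrange interpolation at $0,h,\dots,2rh\le gn$ gives
\[
f(s)\le(2r+1)(s/h+2r)^{2r}m\delta_n^2\le C\mathrm e^{s/n}m\delta_n^2 .
\]
Finally $\E\,\mathrm e^{|Z|/n}\le\exp\bigl(n(\mathrm e^{1/n}-1)\bigr)\le\mathrm e^2$.
In either case, then, $\E f(|Z|)\le Cm\delta_n^2$. With (\ref{E:FLOW}) this is the
second bound.
\end{proof}

\section{Exchange\label{S:EXCHANGE}}

The construction needs some bounds on the exchange of indices between fermions and
auxiliary tensor factors, called {\em registers}. For two registers $i,i'$ of equal
dimension put
\[
F_{ii'}=\sum_{x,y}E^i_{xy}E^{i'}_{yx},\qquad
\Pi_{ii'}=\sum_{x,y}E^i_{xy}E^{i'}_{xy}\ge0 .
\]
$F_{ii'}$ is the swap. The next bound is a known form of the monogamy of
entanglement \cite{KAY}.

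\begin{proposition}[Monogamy]\label{P:MONO}
For registers $0,1,\dots,p$ of dimension $u$, $\ \sum_{i=1}^p\Pi_{0i}\le u+p$.
\end{proposition}

\begin{proof}
$\Pi_{0i}=w_i^\dagger w_i$ with $w_i=\sum_x\langle x|_0\langle x|_i$. The sum has the
norm of the block matrix $(w_iw_{i'}^\dagger)$. Its diagonal blocks equal $u$, and its
other blocks are unitary.
\end{proof}

Now take one species of fermion, on $\Lambda^{\le k}(\C^q)$ with $1\le k\le q$. Put
$M_{xy}=c_x^\dagger c_y$. Adjoin at most $q$ registers $i$ and a further register
$i'$, all of dimension $q$. Summing over all indices $x,x',y,y'$ that appear, define
\begin{align*}
\Omega_i&=\textstyle\sum M_{xy}E^i_{xy},&
J_{i'}&=\textstyle\sum M_{xy}E^{i'}_{yx},\\
R_1&=\textstyle\sum M_{yx}M_{xy},&
R_2(i')&=\textstyle\sum M_{yx}M_{xy'}E^{i'}_{y'y},\\
R_3(i)&=\textstyle\sum M_{yx}M_{x'y}E^i_{x'x},&
R_4(i,i')&=\textstyle\sum M_{yx}M_{x'y'}E^i_{x'x}E^{i'}_{y'y}.
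\end{align*}

\begin{proposition}[Exchange]\label{P:EXCH}
These operators are Hermitian, and
\begin{gather*}
0\le\Omega_i\le q,\qquad \sum_i\Omega_i\le2kq,\qquad \|J_{i'}\|\le k,\\
\|R_1\|,\ \|R_2\|,\ \|R_3\|\le kq,\qquad \pm R_4(i,i')\le k(1+\Omega_i)\le2kq .
\end{gather*}
\end{proposition}

\begin{proof}
Put $W=\sum_xc_x\ox\langle x|_i$. Then $\Omega_i=W^\dagger W$ and
$WW^\dagger\le\sum_xc_xc_x^\dagger\le q$.

Regard $s\le k$ fermions as registers $t=1,\dots,s$ in an antisymmetric state. Then
$\Omega_i=\sum_t\Pi_{ti}$ and $J_{i'}=\sum_tF_{ti'}$. This bounds $J_{i'}$, and
Proposition \ref{P:MONO} bounds $\sum_i\Omega_i$.

From $\sum_xc_xc_x^\dagger=q-N$ follow
\[
R_1=(q-N+1)N,\qquad R_2=(q-N+1)J_{i'} .
\]
Both vanish when $N=0$, so both have norm at most $kq$. From
$M_{yx}M_{x'y'}=\delta_{xx'}M_{yy'}-c_{x'}^\dagger M_{yy'}c_x$ follow
\[
R_3=N-W^\dagger NW,\qquad R_4=J_{i'}-W^\dagger J_{i'}W .
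\]
So $-kq\le R_3\le k$ and $\pm R_4\le k+kW^\dagger W$.
\end{proof}

\section{Random modules\label{S:RANDOM}}

Divide the modes into $g$ species of $q=\lfloor d/g\rfloor$ modes each. Any remaining
modes are spectators. With independent standard complex Gaussians $z$, put
\begin{equation}\label{E:RANDOM}
w_a=\sum_{x_1,\dots,x_g\in[q]}z_{ax_1\dots x_g}\;e_{1,x_1}\wedge\dots\wedge e_{g,x_g},
\qquad a=1,\dots,m .
\end{equation}
This choice is suggested by the high entanglement of random subspaces \cite{HLW}.

The proof below replaces the Gaussians themselves by ports of auxiliary Bose quanta.
That representation is due to It\^o and Segal \cite{ITO,SEGAL}. Bandeira, Kunisky,
Nizi\'c-Nikolac, Pesenti, and Wang \cite{BKNPW} have developed it as a method for
bounding random matrices. Here the exchange bounds allow as many as $q$ auxiliary
quanta of each kind. This gives moments high enough to absorb the exponential
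dimension of $\Lambda$, with no logarithmic loss.

\begin{proposition}[Sufficiency]\label{P:UPPER}
There are constants $c,C$ such that if
\[
\eta:=\frac nd+\sqrt{\frac{n^{g-1}m}{d^g}}\le c,
\]
then with probability at least $1-2^g4^{-q}>0$ the modules (\ref{E:RANDOM}) are
linearly independent and their span has $\delta_n\le C\eta$.
\end{proposition}

\begin{proof}
Put $k=gn$ and
\[
\theta=k/q+\sqrt{k^{g-1}m/q^g}\le C\eta .
\]
For small $c$ we have $\theta\le1$, so $k\le q$ and $m\le q^g$. It suffices to work on
\[
\mathcal X=\C^m\ox\bigl(\Lambda^{\le k}(\C^q)\bigr)^{\ox g},\qquad
\dim\mathcal X\le m2^{gq}\le4^{gq}.
\]
A superscript $s$ marks an operator of species $s$.

{\em Step 1. Expansion over species.}
For $S\subset[g]$, let $x,y$ range over $[q]^S$ and let $l$ range over
$[q]^{[g]\setminus S}$. Put $M_{xy}=\prod_{s\in S}M^s_{x_sy_s}$, and define the
Hermitian random operator
\[
H_S=\sum_{a,b,x,y,l}E_{ab}\,M_{xy}\,z_{bxl}\,\bar z_{ayl}.
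\]
Then $\Gamma:=H_\emptyset$ is the Gram matrix of the $w_a$, and
$H_{[g]}=\sum E_{ab}B^\dagger(w_b)B(w_a)$. Using $c_yc_x^\dagger=\delta_{xy}-M_{xy}$
in each species gives $\sum E_{ab}B(w_a)B^\dagger(w_b)=\sum_S(-1)^{|S|}H_S$. So the
family $w$ has
\begin{equation}\label{E:DW}
D(w)=\sum_{0<|S|<g}(-1)^{|S|-1}H_S .
\end{equation}
Fix $S$ with $j=|S|<g$. The index $l$ takes $u=q^{g-j}\ge q$ values.

{\em Step 2. Auxiliary quanta.}
For each index $I=(a,x,l)$ take two Bose modes, with exports $\alpha_I$ and $\beta_I$,
and let $|0\rangle$ be their common vacuum. The commuting operators
\[
z_I=\alpha_I^\dagger+\beta_I,\qquad \bar z_I=\alpha_I+\beta_I^\dagger
\]
have in $|0\rangle$ the joint moments of the Gaussians. Normal ordering gives
\[
H_S=A_0+A_\alpha+A_\beta+Q+Q^\dagger,
\]
where
\begin{align*}
A_0&=u\textstyle\prod_{s\in S}N^s,&
A_\alpha&=\textstyle\sum E_{ab}M_{xy}\,\alpha^\dagger_{bxl}\alpha_{ayl},\\
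Q&=\textstyle\sum E_{ab}M_{xy}\,\alpha^\dagger_{bxl}\beta^\dagger_{ayl},&
A_\beta&=\textstyle\sum E_{ab}M_{xy}\,\beta^\dagger_{ayl}\beta_{bxl}.
\end{align*}

Let $P$ project on the states with at most $q$ quanta of each kind. The operators
$A_0,A_\alpha,A_\beta,Q^\dagger Q$ preserve both numbers of quanta, so fix these
numbers, each at most $q$. Label the $\alpha$-quanta by $i$ and the $\beta$-quanta by
$i'$. Each quantum has one register $\C^m$, one register $\C^q$ for each $s\in S$, and
one register $\C^u$. In these terms $\alpha_I^\dagger\alpha_{I'}=\sum_iE^i_{II'}$, and
likewise for $\beta$. Bounds on the full tensor product of the registers hold on its
Bose-symmetric subspace.

Label the factor $\C^m$ of $\mathcal X$ by 0. Below, $F_{0i}$ and $\Pi_{0i'}$ act on
the registers $\C^m$, while $\Pi_{ii'}$ acts on the registers $\C^u$. I use
Propositions \ref{P:MONO} and \ref{P:EXCH} together with an elementary fact: if
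$\pm X\le R$ and $Y$ is Hermitian, then $\pm X\ox Y\le\|Y\|\,R\ox1$.

{\em Step 3. The terms that conserve quanta.}
Let $j\ge1$ and choose $s_0\in S$. Then
\[
A_\alpha=\sum_iF_{0i}\prod_{s\in S}\Omega_i^s,\qquad
A_\beta=\sum_{i'}\Pi_{0i'}\prod_{s\in S}J^s_{i'} .
\]
Hence
\begin{align*}
\|A_0\|&\le q^{g-j}k^j\le\theta q^g,\\
\pm A_\alpha&\le q^{j-1}\textstyle\sum_i\Omega_i^{s_0}\le2kq^j\le2\theta q^g,\\
\pm A_\beta&\le k^j\textstyle\sum_{i'}\Pi_{0i'}\le k^j(m+q)\le2\theta q^g .
\end{align*}

{\em Step 4. The term that creates quanta.}
The Bose relations give
\begin{multline*}
Q^\dagger Q=\sum E_{bb'}M_{yx}M_{x'y'}
\bigl(\delta_{bb'}\delta_{xx'}\delta_{ll'}+\alpha^\dagger_{b'x'l'}\alpha_{bxl}\bigr)\\
\times\bigl(\delta_{yy'}\delta_{ll'}+\beta^\dagger_{ay'l'}\beta_{ayl}\bigr),
\end{multline*}
summed over $a,b,b',x,x',y,y',l,l'$. Multiplying out gives four terms,
\begin{align*}
T_1&=mu\prod_{s\in S}R_1^s,&
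T_2&=\sum_{i'}\prod_{s\in S}R_2^s(i'),\\
T_3&=m\sum_iF_{0i}\prod_{s\in S}R_3^s(i),&
T_4&=\sum_{i,i'}F_{0i}\,\Pi_{ii'}\prod_{s\in S}R_4^s(i,i').
\end{align*}
Since $q\le u$, each of the first three has norm at most
\[
mu(kq)^j=mk^jq^g\le\theta^2q^{2g}.
\]
In the fourth, for $j\ge1$, bound every species but $s_0$ in norm. Then sum first over
$i'$ and afterwards over $i$:
\begin{align*}
T_4&\le(2kq)^{j-1}k\sum_i(1+\Omega_i^{s_0})\sum_{i'}\Pi_{ii'}\\
&\le(2kq)^{j-1}k\,(q+2kq)(u+q)\\
&\le3\cdot2^jk^{j+1}q^g\le3\cdot2^j\theta^2q^{2g}.
\end{align*}
The last inequality uses $k^{j-1}\le q^{g-2}$. So $\|QP\|\le C\theta q^g$, and with
Step 3,
\begin{equation}\label{E:HSB}
\|PH_SP\|\le C\theta q^g\qquad(0<|S|<g).
\end{equation}

{\em Step 5. The Gram matrix.}
For $S=\emptyset$ the same expressions hold with empty products. Thus $A_0=q^g$,
$\|A_\alpha\|\le q$, $\|A_\beta\|\le m+q$, and $Q^\dagger Q\le3mq^g+q(q^g+q)$. Both
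$m$ and $q$ are at most $\theta q^g$, so
\begin{equation}\label{E:GRAM}
\|P(\Gamma-q^g)P\|\le8\sqrt\theta\,q^g .
\end{equation}

{\em Step 6. Moments.}
Let $A$ be $\Gamma-q^g$ or one of the $H_S$ in (\ref{E:DW}). Each application of $A$
adds at most one quantum of each kind. So $A^q$ and $(PAP)^q$ agree on
$\mathcal X\ox|0\rangle$. Summing over an orthonormal basis $\phi$ of $\mathcal X$,
\[
\E\tr A^{2q}=\sum_\phi\bigl\|A^q(\phi\ox|0\rangle)\bigr\|^2\le4^{gq}\|PAP\|^{2q}.
\]
By Markov's inequality, the norm of the random matrix $A$ exceeds $2^{g+1}\|PAP\|$
with probability at most $4^{-q}$. There are fewer than $2^g$ choices of $A$. Outside
these events, (\ref{E:DW}), (\ref{E:HSB}), and (\ref{E:GRAM}) give
\[
\|D(w)\|\le C\theta q^g,\qquad \Gamma\ge q^g/2,
\]
provided that $c$ is small enough. The modules $v_a=\sum_bw_b(\Gamma^{-1/2})_{ba}$ are
then orthonormal, and $D(v)=\Gamma^{-1/2}D(w)\Gamma^{-1/2}$ has norm at most $C\theta$.
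\end{proof}

\section{Cost\label{S:COST}}

\begin{proposition}[Cost]\label{P:COST}
For each $g\ge2$ there are $c,C>0$ such that, for all $m\ge1$, $n\ge2$, and
$0<\eps\le1/2$,
\[
c\;\le\;\frac{d_g(m,n,\eps)}{n/\eps+(n^{g-1}m/\eps^2)^{1/g}}\;\le\;C .
\]
The same holds if the modules are required to be real.
\end{proposition}

\begin{proof}
The lower bound is Proposition \ref{P:LOWER}. If $d$ exceeds a large enough multiple
of the denominator, then $\eta$ is at most a small multiple of $\eps$, and Proposition
\ref{P:UPPER} gives the upper bound.

For real modules, put the conjugate $\bar v_a$ in a second copy of $\C^d$, with basis
$e'_x$. The modules $(v_a+\bar v_a)/\sqrt2$ are orthonormal. Their matrix $D$ is the
mean of those of $v$ and $\bar v$, so their defect is no larger. They are real in the
basis $(e_x+e'_x)/\sqrt2$, $\ i(e_x-e'_x)/\sqrt2$.
\end{proof}

The next two sections show that a small defect delivers the statistics itself.

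\section{Counting states\label{S:COUNT}}

Let $\mathcal F=\bigoplus_t\mathcal F^t$ be the Fock space of $m$ ideal modes, Bose
for even $g$ and Fermi for odd $g$. Regard it as the algebra generated by
$\xi_1,\dots,\xi_m$ with $\xi_a\xi_b=\sigma\xi_b\xi_a$, and give each $\xi_a$ grade
$g$. Let $\mathcal K=\bigcap_a\ker B_a$ be the graded space of fermion states that
contain none of the modules. It includes the vacuum.

The next proof is the usual Laplacian argument for the vanishing of a homology group,
as in \cite{KOSTANT}.

\begin{proposition}[Factorization]\label{P:FREE}
If $\delta_n<1$, then the map
\[
\Phi:\mathcal F\ox\mathcal K\to\Lambda,\qquad
p(\xi)\ox\kappa\mapsto p(B^\dagger)\kappa,
\]
is bijective in every grade $s\le g(n+1)$. In particular the states of up to $n+1$
modules have exactly the Bose-Einstein or Fermi-Dirac count.
\end{proposition}

\begin{proof}
The orthogonal decomposition
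$\Lambda^s=\mathcal K^s\oplus\sum_aB_a^\dagger\Lambda^{s-g}$ gives surjectivity by
induction on $s$.

I claim that every solution $\phi_a\in\Lambda^{s-g}$ of $\sum_aB_a^\dagger\phi_a=0$ has
the form
\begin{equation}\label{E:KOSZUL}
\phi_a=\sum_bB_b^\dagger\chi_{ab},\qquad\chi_{ab}=-\sigma\chi_{ba}.
\end{equation}
All families of this form are solutions. A solution $\phi$ orthogonal to all of them
has $B_b\phi_a=\sigma B_a\phi_b$. Then
\begin{align*}
0=\Bigl\|\sum_aB_a^\dagger\phi_a\Bigr\|^2
&=\langle\phi,(1-D)\phi\rangle+\sigma\sum_{a,b}\langle B_b\phi_a,B_a\phi_b\rangle\\
&\ge(1-\delta_n)\|\phi\|^2 .
\end{align*}
So $\phi=0$, which proves the claim.

Now let $\zeta=1\ox\kappa+\sum_a\xi_a\zeta_a$ have grade $s$ and $\Phi\zeta=0$. By
orthogonality $\kappa=0$, and $\phi_a=\Phi\zeta_a$ has the form (\ref{E:KOSZUL}). Lift
$\chi_{ab}$ to $\zeta_{ab}=-\sigma\zeta_{ba}$ by a graded linear right inverse of
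$\Phi$. By induction $\Phi$ is injective in grade $s-g$, so
$\zeta_a=\sum_b\xi_b\zeta_{ab}$. Hence $\zeta=\sum_{a,b}\xi_a\xi_b\zeta_{ab}=0$.
\end{proof}

Conversely, for $m\ge n$ the count of states alone forces the cost (\ref{E:MAIN}) at
fixed $\eps$. This holds even for operators that move or export fermions as well as
importing them, such as Tomonaga's density waves \cite{TOMONAGA}.

\begin{proposition}[Dimension]\label{P:DIM}
Let $m\ge n$, and let $Y_1,\dots,Y_m$ be any polynomials of degree at most $g$ in the
$c_x$ and $c_x^\dagger$. If the vectors $Y_{a_1}\cdots Y_{a_t}1$, with
$a_1<\dots<a_t$ and $0\le t\le n$, are linearly independent, then
$d\ge\frac12(n^{g-1}m)^{1/g}$.
\end{proposition}

\begin{proof}
There are at least $\max\{2^n,(m/n)^n\}$ such vectors, all in $\Lambda^{\le gn}$. So
$d\ge n$. The dimension of $\Lambda^{\le gn}$ is at most $(\mathrm ed/(gn))^{gn}$ if
$d\ge gn$, and at most $2^{gn}$ otherwise. In both cases
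$(m/n)^n\le(2d/n)^{gn}$.
\end{proof}

\section{Quantification\label{S:QUANT}}

Let $\bb_a$ be the exports of the ideal modes on $\mathcal F$. An operator $h$ on
$(\C^m)^{\ox\ell}$ has the ideal quantification
\[
h_\bb=\sum h_{a_1\dots a_\ell,\,b_1\dots b_\ell}\;
\bb_{a_1}^\dagger\cdots\bb_{a_\ell}^\dagger\bb_{b_\ell}\cdots\bb_{b_1}.
\]
Let $h_B$ be the same expression in the $B_a$. The two are compared by the
transformation of Tani and Girardeau \cite{TANI,GIRARDEAU}, which exchanges composite
and ideal quanta. The defect bounds its error, with no factor that depends on $m$.

\begin{proposition}[Embedding]\label{P:EMBED}
Let $\delta=\delta_n<1$, and adjoin $d$ spectator fermion modes. There is an isometry
$U:\mathcal F^{\le n+1}\to\bigwedge\C^{2d}$, preserving vacuum and grade, such that for
$1\le t\le n+1$, $\psi\in\mathcal F^t$, and $\psi_a\in\mathcal F^{t-1}$,
\begin{align*}
\sum_a\|(B_aU-U\bb_a)\psi\|^2&\le\delta^2t\,\|\psi\|^2,\\
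\Bigl\|\sum_a(B_a^\dagger U-U\bb_a^\dagger)\psi_a\Bigr\|^2
&\le\delta^2t\sum_a\|\psi_a\|^2,\\
\|(h_BU-Uh_\bb)\psi\|&\le\bigl((1+\delta)^{2\ell}-1\bigr)\frac{t!}{(t-\ell)!}\,
\|h\|\,\|\psi\|\qquad(\ell\le t).
\end{align*}
\end{proposition}

\begin{proof}
Work on $\Lambda\ox\mathcal F$. For odd $g$ let $\bb_a$ act as $(-1)^N\ox\bb_a$, so
that it anticommutes with the module ports. Put
\[
G=\sum_a(B_a^\dagger\bb_a-\bb_a^\dagger B_a).
\]
$G$ is anti-Hermitian. It preserves the {\em weight} $N/g+\sum_a\bb_a^\dagger\bb_a$,
whose eigenspaces are finite-dimensional. For either parity,
\[
[G,\bb_a]=B_a,\qquad[G,B_a]=-\bb_a+\sum_bD_{ab}\bb_b .
\]
The operators $\tilde\bb_a=\mathrm e^{\pi G/2}\bb_a\mathrm e^{-\pi G/2}$ obey the
canonical relations exactly. Differentiate
$\mathrm e^{\tau G}(B_a\cos\tau+\bb_a\sin\tau)\mathrm e^{-\tau G}$ in $\tau$ and
integrate, to obtain
\[
\tilde\bb_a-B_a=\int_0^{\pi/2}\cos\tau\;\mathrm e^{\tau G}
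\Bigl(\sum_bD_{ab}\bb_b\Bigr)\mathrm e^{-\tau G}\,d\tau .
\]
On weight $t$ the column $(\bb_b)_b$ has norm at most $\sqrt t$, and its values have
at most $g(t-1)\le gn$ fermions. So on weight $t$,
\begin{equation}\label{E:COLUMN}
\|(\tilde\bb_a)_a\|\le\sqrt t,\qquad\|(\tilde\bb_a-B_a)_a\|\le\delta\sqrt t .
\end{equation}

The isometry $U_0\psi=\mathrm e^{\pi G/2}(1\ox\psi)$ carries $\bb_a,\bb_a^\dagger$ to
$\tilde\bb_a,\tilde\bb_a^\dagger$. So (\ref{E:COLUMN}) and its adjoint give the first
two inequalities for $U_0$. The operator $h_B$ is a product of $\ell$ rows, $h$, and
$\ell$ columns, at the weights $t,\dots,t-\ell+1$. Write each column as
$\tilde\bb+(B-\tilde\bb)$, do the same for each row, and expand. Then
(\ref{E:COLUMN}) gives the third inequality.

By Proposition \ref{P:FREE}, $\dim\mathcal F^t\le\dim\Lambda^{gt}$ for $t\le n+1$.
Choose an isometry $V$ of $\mathcal F^{\le n+1}$ into the Grassmann algebra of the
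spectators, preserving vacuum and grade. Since $1\ox V$ commutes with $B_a$ and
$B_a^\dagger$, the isometry $U=(1\ox V)U_0$ obeys the same inequalities.
\end{proof}

\section{Summary}

The Bose limit of fermion pairs in \cite{F} has been replaced by a finite statement,
sharp up to a constant factor in the number of modes, the number of quanta, and the
accuracy together. It holds for modules of every grade $g\ge2$.

A rank of the quantum set algebra whose number of generators is at least of the order
(\ref{E:MAIN}) carries $m$ composite modes that have, up to $n$ quanta,
\begin{itemize}
\item the canonical relations within $\eps$, in matrix norm
\item exactly the canonical count of states
\item every $\ell$-body quantification within $(1+\eps)^{2\ell}-1$ of its natural scale.
\end{itemize}
Modules on a smaller order of generators cannot have the first property. At fixed
accuracy and for $m\ge n$, no Clifford elements of the same degree on a smaller order
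of generators can have the second.

The optimality in $\eps$ concerns modules, with the defect measured on all states of
at most $gn$ fermions. It is not claimed for weaker measures of error or for general
Clifford elements. The optimal modules found here are random, and neither locality nor
Lorentz covariance has been imposed on them. The lower bounds apply to local or
covariant modules too; whether such modules can attain them remains open.

\end{document}
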